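\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ovl}{\overline}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title[Quantum Kirwan morphism via vector fields]{Quantum Kirwan morphism and adiabatic limit via curves with vector fields}
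\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected complex reductive group $G$ act on a smooth polarized projective variety $X$, with every semistable point stable. We give a short algebraic proof of two theorems of Woodward. The first says that counting affine gauged maps defines a morphism of cohomological field theory algebras $QH_G(X)\to QH(X\qu G)$. The second says that this morphism pulls the graph potential of $X\qu G$ back to the large area limit of the gauged potential of $X$. We replace the scaling one-form by its inverse, a vector field, and reduce properness of the moduli stacks to blowing up points on a surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main results of Woodward's series \cite{W1,W2,W3}: the existence of a quantum version of Kirwan's map \cite{Ki}, and the adiabatic limit theorem. The map was proposed by Salamon and Ziltener \cite{Zi} to account for the bubbles that Gaio--Salamon \cite{GS} found in the large area limit of the vortex equations. We keep Woodward's hypotheses. Thus $G$ is a connected complex reductive group, $X$ is a smooth projective $G$-variety with an ample linearization $L$, and every semistable point is stable. No positivity is assumed, and the quotient may be an orbifold.

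Write $X/G$ for the quotient stack, $Y=X\qu G$ for its open substack $X^{\mathrm{ss}}/G$, and $\ovl Y$ for the coarse space of $Y$. After replacing $L$ by a power, $L$ embeds $X$ in the space $\bP(V)$ of lines in a representation $V$, and the invariant sections of $L$ embed $\ovl Y$ in a projective space. For $d\in H_2^G(X,\Q)$ put $\deg d=\langle c_1^G(L),d\rangle$. The Novikov ring $\Lambda$ consists of sums $\sum a_dq^d$ with finitely many terms below each degree. The spaces $QH_G(X)$ and $QH(Y)$ are the cohomologies, with coefficients in $\Lambda$, of $X/G$ and of the rigidified inertia stack $\ovl I_Y$. For a proper stack $\M$ with a virtual class $[\M]$ and an evaluation map $\ev_0:\M\to\ovl I_Y$, put
\[
\ev_{0!}(a)=m\cdot(\mathrm{inv}\circ\ev_0)_*(a\cap[\M]).
\]
Here $m$ is the order of the band and $\mathrm{inv}$ inverts the band. This is the push-forward that defines the orbifold quantum product \cite{AGV}.

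An \emph{affine gauged map} is a representable map $\bP[1,m]\to X/G$ that sends the point $z_0=\infty$ to $Y$, together with $n$ distinct points of the affine line, up to translation. Woodward's compactification of the maps of class $d$ is denoted here by $\M_n(\bA,d)$ and is constructed in Section \ref{maps}. It has evaluation maps $\ev_1,\dots,\ev_n$ to $X/G$ and $\ev_0$ to $\ovl I_Y$, and a forgetful map $f$ to the complexified multiplihedron $\ovl M_{n,1}(\bA)$.

\begin{theorem}[Quantum Kirwan morphism; {\cite[Theorem 1.3]{W1}}]\label{kirwan}
The stacks $\M_n(\bA,d)$ are proper Deligne--Mumford stacks with virtual classes. The maps
\[
\kappa^n(\alpha_1,\dots,\alpha_n;\beta)=\sum_d q^d\,\ev_{0!}\big(\ev_1^*\alpha_1\cup\dots\cup\ev_n^*\alpha_n\cup f^*\beta\big),\qquad n\ge0,
\]
where the $d$-th term is computed on $\M_n(\bA,d)$, form a morphism of CohFT algebras from $QH_G(X)$ to $QH(Y)$.
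\end{theorem}

The group $\C^\times$ acts on $\M_n(\bA,d)$ by dilating the affine line. Let $\hbar$ be the weight of its tangent line. Equivariant push-forward gives maps $\kappa^n_\hbar$, polynomial in $\hbar$ for each $d$, and we put $\kappa_\hbar(\alpha)=\sum_n\kappa_\hbar^n(\alpha,\dots,\alpha;1)/n!$.

Let $C$ be a smooth connected projective curve. For $\rho>0$, consider $G$-bundles $P\to C$ together with an $n$-marked stable map to $P(X)=P\times_GX$ of degree one over $C$. Those of class $d$ whose principal component is Mundet semistable for $L^\rho$ form a stack $\ovl\M^G_n(C,X,d)_\rho$. Let $\K_r(C,d)$ be the graph space of $r$-marked twisted stable maps to $C\times Y$ of class $([C],d)$ and of the genus of $C$, and let $p_j\in C$ be the image of the $j$-th marking. The \emph{gauged potential} and the \emph{graph potential} are
\begin{align*}
\tau^G_{X,\rho}(\alpha)&=\sum_{n,d}\frac{q^d}{n!}\int_{[\ovl\M^G_n(C,X,d)_\rho]}\ \prod_{i=1}^n\ev_i^*\alpha,\\
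\tau_Y(a)&=\sum_{r,d}\frac{q^d}{r!}\int_{[\K_r(C,d)]}\ \prod_{j=1}^r(\ev_j^*a)\big|_{\hbar=c_1(T_{p_j}C)}.
\end{align*}
The tangent line in the second formula must be that of $C$ and not that of the nodal domain; see Remark \ref{tangent}.

\begin{theorem}[Adiabatic limit; {\cite[Theorem 1.5]{W1}}]\label{adiabatic}
We have
\[
\tau_Y\circ\kappa_\hbar=\lim_{\rho\to\infty}\tau^G_{X,\rho}.
\]
More precisely, there is an $\epsilon>0$, independent of $C$ and $d$, such that for $\rho>\epsilon^{-2}\deg d$ all semistable gauged maps of class $d$ are stable, and $q^d$ has the same coefficient in $\tau^G_{X,\rho}$ and in $\tau_Y\circ\kappa_\hbar$.
\end{theorem}

The main difficulty in both theorems is compactness. Woodward's proof passes through symplectic vortices. It uses the bubbling analysis of \cite{GS,Ott,Zi} and the Hitchin--Kobayashi correspondences of \cite{Mu,VW}. Gonz\'alez--Solis--Woodward \cite{GSW} gave an algebraic proof of properness, on which recent work such as \cite{Go} relies. Their proof carries Mundet stability through the construction and uses Schmitt's geometric invariant theory for decorated bundles \cite{Sc}. Quasimap wall-crossing \cite{Zh} gives related formulas for quotients of affine varieties, but does not construct the maps $\kappa^n$.

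The proof below uses neither vortices nor Schmitt's construction, and it quotes no result of \cite{W1,W2,W3,GSW}. It rests on three changes.
\begin{enumerate}
\item (Taking the limit first) Two degree estimates show that for large $\rho$ a gauged map is Mundet semistable exactly when its generic point maps to $Y$. One of them also gives boundedness. Mundet stability plays no further role.
\item (Inverting the scaling) The inverse of the scaling is a section of a line bundle. The affine and monotonicity conditions on scalings then hold automatically, and the stack of domains has explicit equations.
\item (Reducing to a surface) The limit of a family of gauged maps is determined by its underlying curve. To find that curve, we resolve the induced rational map to $\ovl Y$ and keep only the blow-ups centered at zeros of the vector field.
\end{enumerate}

The moduli problem, and the plan of deducing both theorems from divisor relations, are Woodward's. Vector fields were used to describe moduli of scaled curves, without maps, by Zahariuc \cite{Za1,Za2}. Versions of the statement in (a) appear in \cite[Remark 3.7]{GW} and \cite{HF}, and our estimates are in the spirit of \cite{RR} and \cite{CKM}. Like \cite{GSW}, we use the properness theorem of Abramovich--Vistoli \cite{AV}, and we extend bundles across isolated points \cite{CS} as in quasimap theory \cite{CKM,CCK}. The main new step is the reduction (c), carried out in Lemmas \ref{lift} and \ref{model}. We do not treat the localized variant \cite[Theorem 1.6]{W1}.

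\section{Scaled curves and morphisms of CohFT algebras}

In this section we recall the splitting axiom, construct the stack of domains, and compute two divisors on it.

\subsection{The multiplihedron and the splitting axiom}\label{mult}

For $n\ge2$ consider distinct points $x_1,\dots,x_n\in\bA^1$ up to translation, and put $x_{ij}=x_i-x_j$. Following Ma'u--Woodward \cite{MW}, we realize the space $\ovl M_{n,1}(\bA)$ of stable scaled lines as the closure of this configuration space in $\ovl M_{0,n+1}\times(\bP^1)^{\binom n2}$. The extra marking is $\infty$, and the last factors record the $x_{ij}$. For $n\le1$ we take $\ovl M_{n,1}(\bA)$ to be a point. There are two kinds of boundary divisors.
\begin{enumerate}
\item (Colliding points) For $I\subset\{1,\dots,n\}$ with $|I|\ge2$,
\[D_I\cong\ovl M_{n-|I|+1,1}(\bA)\times\ovl M_{0,|I|+1}.\]
\item (Diverging clusters) For a partition $\cP=\{I_1,\dots,I_s\}$ into $s\ge2$ non-empty blocks,
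\[D_\cP\cong\ovl M_{0,s+1}\times\textstyle\prod_k\ovl M_{|I_k|,1}(\bA).\]
\end{enumerate}
Let $M'$ be the union of the interior and the open strata of these divisors. Near the open stratum of $D_I$, fix $i,j\in I$ and use as coordinates $x_{ji}$, the cross-ratios $x_{ai}/x_{ji}$ for the other $a\in I$, and the $x_{bi}$ for $b\notin I$. Near that of $D_\cP$, fix $i_k\in I_k$ and use $1/x_{i_2i_1}$, the $x_{i_ki_1}/x_{i_2i_1}$ for $k>2$, and the $x_{ai_k}$ for the other $a\in I_k$. In both cases every $x_{ab}$ is a unit times a power of the first coordinate. Hence $M'$ is smooth, and the first coordinate is a local equation for the divisor.

The CohFT algebra structures are the maps $\mu_X^n(\alpha_1,\dots,\alpha_n;\beta)$ and $\mu_Y^n(a_1,\dots,a_n;\beta)$, where $\beta\in H(\ovl M_{0,n+1})$. They are defined by pull-back to the stacks of genus zero stable maps, followed by the equivariant virtual push-forward $\ev_{0*}$ for $X$ and by $\ev_{0!}$ for $Y$. We suppress Koszul signs.

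\begin{definition}\label{morphism} (Morphisms of CohFT algebras \cite{NWZ,W1})
Symmetric multilinear maps $\kappa^n$ form a \emph{morphism} if, for every $\theta\in H^2(\ovl M_{n,1}(\bA))$ with
\begin{equation}\label{dual}
\theta\cap[\ovl M_{n,1}(\bA)]=\sum_In_I[D_I]+\sum_\cP n_\cP[D_\cP],
\end{equation}
we have
\begin{multline}\label{split}
\kappa^n(\alpha;\beta\cup\theta)=\sum_In_I\,\kappa^{n-|I|+1}\big(\mu_X^{|I|}(\alpha_I;\cdot),\alpha_{I^c};\cdot\big)(\beta|_{D_I})\\
+\sum_\cP\sum_{k\ge0}\frac{n_\cP}{k!}\,\mu_Y^{s+k}\big(\kappa^{|I_1|}(\alpha_{I_1};\cdot),\dots,\kappa^{|I_s|}(\alpha_{I_s};\cdot),\kappa^0,\dots,\kappa^0;\cdot\big)(\beta|_{D_\cP}).
\end{multline}
The dots receive the K\"unneth components of $\beta$, the one on $\ovl M_{0,s+1}$ being pulled back to $\ovl M_{0,s+k+1}$. The sum must be finite below each degree.
\end{definition}

\subsection{Curves with vector fields}

We treat two cases at once.

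\begin{definition} (Rooted curves and fields)
A \emph{rooted curve} is a connected projective nodal curve $\Sigma$ of one of the following types. Each type comes with a line bundle $N$.
\begin{itemize}
\item[($\bA$)] $\Sigma$ has genus zero and a smooth point $z_0$. The \emph{root} is the component containing $z_0$, and $N=\omega_\Sigma^{-1}(-2z_0)$.
\item[($C$)] $\Sigma$ has a map $p:\Sigma\to C$ which is an isomorphism on one component, the \emph{root}, and contracts rational trees attached to it. Here $N=\omega_\Sigma^{-1}\otimes p^*\omega_C$.
\end{itemize}
The \emph{special points} are the nodes and $z_0$. A \emph{field} is any section $v$ of $N$, and $\Sigma^\circ$ is the set of points other than $z_0$ where $v\ne0$. In type ($C$) the function $t=dp(v)$ is constant on $\Sigma$.
\end{definition}

If $\Sigma$ is irreducible then $N$ is trivial. Otherwise, orient the dual tree away from the root. On a component with $j$ children, $N$ has degree $-j$ if it is the root and $1-j$ if not. So $v$ vanishes on the root, and by induction on every component that has a child. On each leaf, $v$ is an arbitrary multiple of $\partial_x$, where $x$ is a coordinate with its pole at the node. Thus $\Sigma^\circ$ is either $C$ or a disjoint union of affine lines, and it contains no special point.

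A \emph{contraction} is a map of rooted curves $\Sigma'\to\Sigma$ of degree one over each component of $\Sigma$. Since the dual graphs are trees, it is an isomorphism except over finitely many points, whose preimages are rational trees. Such a tree has at most two special points besides its own nodes. Counting valences gives:
\begin{equation}\label{tree}
\text{\emph{each contracted tree has a component with at most two special points.}}
\end{equation}

\begin{definition} (Scaled curves)
An $n$-marked \emph{scaled curve} consists of a rooted curve with a field $(\Sigma,v)$, a balanced twisted curve $\hat\Sigma$ with distinct smooth points $z_1,\dots,z_n$, and a map $c:\hat\Sigma\to\Sigma$ which is a contraction on coarse spaces. The contracted components are called \emph{bubbles}. We require that bubbles and markings lie over $\Sigma^\circ$, and that stacky points lie over special points of $\Sigma$. Contracting the bubbles and keeping the stacky points gives a twisted curve $\Sigma^\tw$.
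\end{definition}

\begin{remark} (Comparison with one-forms)
The ratio $\lambda=dc/c^*v$ is a scaling in the sense of \cite{W1,W2}. It is zero on the bubbles, finite and non-zero on the components of $\Sigma$ where $v\ne0$, and infinite elsewhere. One recovers $(\Sigma,v)$ by contracting the components with $\lambda=0$ and inverting $\lambda$. Woodward's balancing relations among gluing parameters are the equations \eqref{chart} below. We omit only the curves of type ($C$) with $\lambda=0$ on the root, which are not needed.
\end{remark}

Let $\D_n(\bA)$ and $\D_n(C)$ be the stacks of scaled curves, and write $\D$ for either. Put $\delta=n-1$ in type ($\bA$) and $\delta=n+1$ in type ($C$). The \emph{interior} of $\D$ is the locus where $\hat\Sigma$ is irreducible and $v\ne0$. A \emph{star} is a scaled curve without bubbles that consists of a root with $v=0$ and $r\ge0$ leaves with $v\ne0$.

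\begin{proposition}\label{local} {\rm (Local structure)}
The stack $\D$ is a reduced Artin stack of pure dimension $\delta$, and its interior is dense. Its strata of codimension one consist of the stars, and of the curves with one bubble, $\Sigma$ irreducible and $v\ne0$.
\end{proposition}

\begin{proof}
The data other than $v$ form a smooth Artin stack of dimension $\delta-1$, with the following standard charts \cite{KKO,Ol}. Start from an irreducible curve and add components one at a time by blowing up a locus $y=\gamma=0$. Here $y=0$ is a moving non-special point $a$, and $\gamma$ is a new coordinate on the base. For a node with stabilizer of order $m$, substitute $\gamma=\tilde\gamma^m$. The stack $\D$ is open in the stack of sections of $N$ over this stack.

Consider one step $\Sigma_1\to\Sigma_0$ in the construction of $\Sigma$. Near $a$ we have $\Sigma_1=\{yw_0=\gamma w_1\}\subset\Sigma_0\times\bP^1$, and $N_{\Sigma_1}=N_{\Sigma_0}(1)$ by adjunction. After any base change, the direct image of $\cO(1)$ is generated by $w_0,w_1$ with the single relation $yw_0=\gamma w_1$. So a section of $N_{\Sigma_1}$ over a neighborhood of $a$ is uniquely of the form $(bw_0+gw_1)\partial_y$, with $b$ a function on the base and $g$ a function on $\Sigma_0$. Away from $a$ it equals $(\gamma b+yg)\partial_y$. Hence a field on $\Sigma_1$ is a field $v_0$ on $\Sigma_0$ together with a solution $b$ of
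\begin{equation}\label{chart}
v_0(a)=\gamma\, b\,\partial_y .
\end{equation}
The irreducible curve contributes one variable, and each step adds one variable and one equation. Therefore every component of $\D$ has dimension at least $\delta$.

Now take the stratum on which $\Sigma$ has $k$ nodes, there are $l$ bubbles, and $v\ne0$ on exactly $r$ components of $\Sigma$. It has dimension $\delta-1-k-l+r$, and $r\le\max(k,1)$. This equals $\delta$ only for the interior, and $\delta-1$ only in the two cases listed. So the interior is dense and $\D$ is a local complete intersection. It is generically smooth, hence reduced.
\end{proof}

\subsection{Boundary divisors}

Let $\bI=(I_1,\dots,I_r)$, $r\ge0$, be an ordered decomposition of $\{1,\dots,n\}$ into possibly empty sets. Let $\D_\bI$ classify scaled curves with $r$ ordered nodes of $\Sigma$ that cut it into a part $\Sigma_0$ containing the root and tails $\Sigma_1,\dots,\Sigma_r$ attached to $\Sigma_0$. We require that $v|_{\Sigma_0}=0$ and that the markings over $\Sigma_j$ are those in $I_j$. Let $m_j$ be the order of the stabilizer at the $j$-th node.

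On a tail, $\omega_\Sigma$ has a pole at the node and $v$ vanishes there. So the tail is an arbitrary scaled curve of type ($\bA$), with the node as its point $z_0$. In type ($C$), for a tail over $p_j\in C$, the field is a linear map
\begin{equation}\label{twist}
T_{p_j}C\longrightarrow H^0(\Sigma_j,N_{\Sigma_j}).
\end{equation}
Thus an object of $\D_\bI$ consists of an $r$-marked twisted rooted curve, $r$ such tails, and band-inverting identifications of the gerbes to be glued. By Proposition \ref{local}, $\D_\bI$ is reduced and the stars with $r$ leaves are dense in it.

Similarly, let $\D^I=\D_{n-|I|+1}\times\mathfrak M_{0,|I|+1}$ classify scaled curves with a node that cuts off a tree of bubbles carrying the markings $I$. Here $\mathfrak M$ denotes prestable curves. The maps $\iota$ from $\D_\bI$ and $\D^I$ to $\D$ are finite, since choosing nodes is finite and the remaining conditions are closed. Define cycles on $\D$ by
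\[
W_\bI=\frac1{r!}\,\iota_*\big(m_1\cdots m_r[\D_\bI]\big),\qquad W^I=\iota_*[\D^I].
\]

\begin{proposition}\label{divisors} {\rm (Divisor relations)}
\begin{enumerate}
\item On $\D_n(C)$ the divisor of $t$ is $\sum_\bI W_\bI$.
\item There is a forgetful morphism $f:\D_n(\bA)\to\ovl M_{n,1}(\bA)$, and the complement of $f^{-1}(M')$ has codimension at least two. On $f^{-1}(M')$,
\[
f^*D_I=W^I,\qquad f^*D_\cP=\sum_{\bI\mapsto\cP}W_\bI,
\]
where $\bI\mapsto\cP$ means that $\cP$ is the set of non-empty members of $\bI$. The induced maps $\D^I\to D_I$ and $\D_\bI\to D_\cP$ are the products of the forgetful maps of the pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Near a star, the equations \eqref{chart} read $t=b_j\tilde\gamma_j^{m_j}$ for $j=1,\dots,r$, and the $b_j$ are units. So the zero scheme of $t$ is defined by $\tilde\gamma_1^{m_1}=\dots=\tilde\gamma_r^{m_r}=0$ and has multiplicity $m_1\cdots m_r$. The factor $1/r!$ accounts for the orderings of the leaves. On the other strata of codimension one, $t\ne0$.

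(b) We may assume $n\ge2$. Stabilization gives the map to $\ovl M_{0,n+1}$. Let $\nu_j$ be the unique section of $\omega_\Sigma(c(z_j)+z_0)$ with residue one at $c(z_j)$. The sections $1$ and $\nu_j(v)$ of $\cO(c(z_j))$ have no common zero, because $v\ne0$ at $c(z_j)$. So $1/\nu_j(v)$ is a morphism $\Sigma\to\bP^1$. Its value at $c(z_i)$ extends $x_{ij}$ from the interior, where we normalize $v=\partial_x$. This defines $f$. Its description on $\D^I$ and $\D_\bI$ is clear at their generic points, hence holds everywhere.

A star maps to the interior if only one leaf is marked, and to the open stratum of some $D_\cP$ otherwise. Near a star write $v=t\partial_x$, where $x$ is a coordinate on the root with its pole at $z_0$. If $z_i,z_j$ lie on different leaves, then $1/x_{ij}=t/(x(z_i)-x(z_j))$ is a unit times $t$, and the computation in (a) applies. A curve with one bubble, carrying the markings $I$, maps to the interior if $|I|\le1$ and to the open stratum of $D_I$ otherwise. For $i,j\in I$, the function $x_{ij}$ is a unit times the smoothing parameter of the node. By Proposition \ref{local} and Section \ref{mult}, this proves (b).
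\end{proof}

\section{Gauged maps}\label{maps}

A map $u$ from a curve to $X/G$ is a $G$-bundle $P$ with a section of $P(X)$. It determines a line subbundle $u^*L^{-1}\subset P(V)$. We call $\deg u^*L$ the \emph{degree} of $u$.

\subsection{Mundet stability for large area}

Fix a maximal torus and a Borel subgroup of $G$. Fix also the rational invariant inner product that enters Mundet's condition. A dominant rational coweight $\eta$ filters each representation $W$ by the sums $W_{\ge a}$ of its weight spaces $W_b$, $b\ge a$. These filtrations are preserved by the parabolic subgroup $Q_\eta$, and the inner product turns $\eta$ into a rational character $\eta^\vee$ of $Q_\eta$.

Let $u$ be a map from a smooth projective curve to $X/G$, and let $\sigma$ be a reduction of $P$ to $Q_\eta$. Put
\[
\deg(\sigma,\eta)=\deg P_\sigma(\eta^\vee),\qquad h(\sigma,\eta)=\max\{a\mid u^*L^{-1}\subset P_\sigma(V_{\ge a})\}.
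\]
These are the Ramanathan and Hilbert--Mumford weights. The map is \emph{Mundet semistable} for $L^\rho$ if $\deg(\sigma,\eta)+\rho\,h(\sigma,\eta)\le0$ for all $\sigma$ and all $\eta\ne0$. It is \emph{stable} if the inequality is always strict \cite{Mu}. We use two classical facts.

\begin{enumerate}
\item (Harder--Narasimhan reduction \cite{AB,RR,Sch}) Every $P$ has a reduction $(\sigma_0,\eta_0)$ such that $P_{\sigma_0}(W_{\ge a}/W_{>a})$ is zero or semistable of slope $a$, for all $W$ and $a$. The bundles with $|\eta_0|$ below a given bound form a bounded family.
\item (Unstable strata \cite[\S\S12--13]{Ki}, \cite{Ne}) The unstable locus of $\bP(V)$ is a finite union of locally closed subvarieties $G\times_{Q_\eta}S_\eta$ with $\eta\ne0$. Each point of $S_\eta$ is spanned by a vector in $V_{\ge|\eta|^2}$ whose component $x_0\in V_{|\eta|^2}$ satisfies $F(x_0)\ne0$, for some homogeneous polynomial $F$ of degree $k>0$ that transforms by $k\eta^\vee$ under the Levi subgroup.
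\end{enumerate}

The weight polytope of a stable point contains the origin in its interior, and only finitely many polytopes occur. Choose $\epsilon>0$ so that they all contain the ball of radius $\epsilon$, and so that $|\eta|\ge\epsilon$ for every $\eta$ in (b).

\begin{lemma}\label{large} {\rm (Large area stability)}
Let $u$ be a map of degree $e\le E$ from a smooth projective curve to $X/G$, and let $\rho>\max(0,E/\epsilon^2)$.
\begin{enumerate}
\item If the generic point maps to $Y$, then $|\eta_0|\le E/\epsilon$ and $u$ is Mundet stable.
\item Otherwise $u$ is not Mundet semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $h(\sigma,\eta)$ is the least $\eta$-weight of a stable point, so it is at most $-\epsilon|\eta|$. The line bundle $u^*L^{-1}$ maps non-trivially to a semistable bundle of slope $h(\sigma_0,\eta_0)$. Hence $-e\le-\epsilon|\eta_0|$.

Given $(\sigma,\eta)$, choose $k>0$ with $k\eta^\vee$ integral, and let $W$ be irreducible with this highest weight. Then $P_\sigma(k\eta^\vee)$ is a line subbundle of $P(W)$, whose Harder--Narasimhan slopes are at most $k|\eta||\eta_0|$. So for $\eta\neq 0$,
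\[
\deg(\sigma,\eta)+\rho\,h(\sigma,\eta)\le(E/\epsilon-\rho\epsilon)|\eta|<0 .
\]

(b) The generic point maps to a stratum $G\times_{Q_\eta}S_\eta$. Projection to $G/Q_\eta$ gives a reduction $\sigma$ at the generic point, which extends over the curve. We have $h(\sigma,\eta)=|\eta|^2$. A suitable $F$ gives a non-zero map $u^*L^{-k}\to P_\sigma(k\eta^\vee)$, so $\deg(\sigma,\eta)\ge-e$. Thus $\deg(\sigma,\eta)+\rho\,h(\sigma,\eta)\ge-E+\rho\epsilon^2>0$.
\end{proof}

\subsection{Scaled gauged maps}

\begin{definition}\label{sgm} (Scaled gauged maps)
Let $u:\hat\Sigma\to X/G$ be a representable map from a scaled curve. Its \emph{exceptional set} $B\subset\Sigma$ is the image of the bubbles, the markings $z_1,\dots,z_n$, and the points not mapped to $Y$. We call $u$ a \emph{scaled gauged map} if $P$ is trivial on each bubble and
\[
B\ \text{is a finite subset of}\ \Sigma^\circ .
\]
It then induces a map $\bar u:\Sigma-B\to\ovl Y$. It is \emph{stable} if the following hold.
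\begin{itemize}
\item[(S1)] Each bubble of degree zero has at least three nodes or markings.
\item[(S2)] Each component of $\Sigma$ that misses $B$, and on which $\bar u$ is constant, has at least three special points. The root in type ($C$) is exempt.
\end{itemize}
\end{definition}

Let $\M_n(\bA,d)$ and $\M_n(C,d)$ be the stacks of stable scaled gauged maps of class $d$. We omit $d$ for the union over all classes. In terms of $\lambda$, the conditions are Woodward's: the bundle is trivial where $\lambda=0$, the map lands in $Y$ where $\lambda=\infty$, and the automorphism group is finite. Where $t$ is invertible, $p$ is an isomorphism. Since bubbles have non-negative degree, Lemma \ref{large} shows that in $\M_n(C,d)$
\begin{equation}\label{fiber}
t^{-1}(1)=\ovl\M^G_n(C,X,d)_\rho\qquad\text{for }\rho>\epsilon^{-2}\deg d .
\end{equation}

\begin{theorem}\label{proper} {\rm (Properness)}
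Fix $n$ and $E$. The union of the $\M_n(\bA,d)$ with $\deg d\le E$ is a proper Deligne--Mumford stack. The corresponding union of the $\M_n(C,d)$ is a Deligne--Mumford stack, and $t$ is a proper map from it to $\bA^1$.
\end{theorem}

We first show that these are Deligne--Mumford stacks of finite type. Fix an embedding $G\subset GL(W)$. The quotient $GL(W)/G$ is affine.

\emph{Algebraicity.} Maps from the universal curve over $\D$ to $X/G$ form an Artin stack locally of finite type \cite{HR}. If $P$ is trivial on a tree $c^{-1}(x)$, then $R^1c_*P(W)$ vanishes near $x$. So a frame of $P(W)$ on the tree extends to a neighborhood in any family. Since $c_*\cO=\cO$ and $GL(W)/G$ is affine, $P$ descends to $\Sigma$ near $x$. Hence triviality on bubbles is an open condition, and in families $P$ is pulled back from $\Sigma^\tw$. Representability and the condition on $B$ are also open.

Stability is equivalent to finiteness of the automorphism group, so it is open as well. Indeed, on an affine line in $\Sigma^\circ$ an automorphism preserving the line is a translation, and it is trivial if the line meets $B$ or $\bar u$ is non-constant on it. On the other components we have imposed Kontsevich's condition. Only finitely many automorphisms of $\hat\Sigma$ fix its coarse space. Finally, a gauge transformation fixing $u$ is determined at the generic points of $\Sigma$, where the stabilizers are finite.

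\emph{Boundedness.} On a component of $\Sigma^\tw$, a general invariant section of $L$ has finitely many zeros, none of them stacky. So the degree of the component is a non-negative integer. If it is zero, the component maps to $Y$ and $\bar u$ is constant on it. Bubbles also have non-negative integer degree. Thus at most $E+n$ components of $\hat\Sigma$ have positive degree or carry a marking. By stability, these include all components without children, except possibly $C$. Every other component besides $C$ has at least three special points, or is a component of $\Sigma$ with $v\ne0$ that carries a bubble. This bounds the number of components. Representability bounds the orders of the stacky points.

The components with $v=0$ and the bubbles are maps of bounded degree to $Y$ and to $X$, so they form bounded families \cite{AV}. Any other component is $C$ or $\bP[1,m]$. In the second case pull back to $\bP^1$ by a finite flat cover of degree $m$. Lemma \ref{large}(a) then bounds $P$, and a Quot scheme bounds $u^*L^{-1}\subset P(V)$. The descent data, the special points, the markings, the field and the identifications at the nodes all vary in families of finite type.

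The same count shows that a stable map of type ($\bA$) without markings has degree at least one. Hence $\kappa^0$ and $\kappa_\hbar^0$ will have only terms of degree at least one, and the sums in \eqref{split} and in $\tau_Y\circ\kappa_\hbar$ make sense.

\subsection{The valuative criterion}

Let $R$ be a complete discrete valuation ring over $\C$ with algebraically closed residue field, uniformizer $\varpi$ and fraction field $K$. We make finite extensions of $R$ freely. Let $u_K$ be a stable scaled gauged map over $K$, with $t\in R$ in type ($C$). We may assume that the components, the nodes and the points of $B_K$ are defined over $K$. We must show that $u_K$ has a unique stable extension over $R$. We use three facts.

\begin{itemize}
\item[(AV)] Let $\mathcal Z$ be a proper Deligne--Mumford stack over $R$ with projective coarse space. A balanced twisted stable map to $\mathcal Z_K$ extends uniquely over $R$, after a finite extension \cite[Theorem 1.4.1]{AV}.
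\item[(H)] On a regular surface, $G$-bundles and their isomorphisms extend uniquely across finitely many closed points \cite{CS}. Indeed, $P(W)$ extends as its reflexive hull, and the reduction to $G$ extends because $GL(W)/G$ is affine.
\item[(N)] A flat $R$-algebra $A$ with $A/\varpi$ reduced is integrally closed in $A[1/\varpi]$. Indeed, if $a/\varpi$ is integral, then $\varpi$ divides a power of $a$, hence divides $a$.
\end{itemize}

\begin{definition} (Models)
A \emph{model} is a family $(\Sigma,v)$ of rooted curves with fields over $R$ that extends $(\Sigma_K,v_K)$. Let $B(\Sigma)$ be the union of the closure of $B_K$ and the finite set of points of the special fiber at which $\bar u_K$ does not extend to a morphism to $\ovl Y$. The model is \emph{admissible} if $B(\Sigma)\subset\Sigma^\circ$. It is \emph{stable} if, in addition, its special fiber satisfies (S2) with $B=B(\Sigma)$.
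\end{definition}

These notions are unchanged by finite extensions of $R$. They involve no bundles, bubbles or stacky points.

\begin{lemma}\label{lift} {\rm (The curve determines the map)}
Passing to $(\Sigma,v)$ gives a bijection, after finite extensions, between the extensions of $u_K$ that satisfy {\rm (S1)} and the admissible models. The exceptional set of such an extension is $B(\Sigma)$. In particular, stable extensions correspond to stable models.
\end{lemma}

\begin{proof}
The exceptional set of an extension is closed, contains $B_K$, and has $\bar u$ defined on its complement. So it contains $B(\Sigma)$, and the model is admissible.

Conversely, let $(\Sigma,v)$ be admissible and put $U=\Sigma-B(\Sigma)$. Since $Y$ is proper, the map $\Sigma^\tw_K-B_K\to Y$ extends representably after taking suitable root stacks at the points of $B_K$ \cite[Theorem 3.1]{BV}. Apply (AV) to its graph in $\Sigma\times Y$, marked by $B_K$ and $z_0$. The coarse limit curve is contracted onto $\Sigma$, and over $U$ it maps into the graph of $\bar u$. By stability and \eqref{tree}, no tree is contracted to a point of $U$. So over $U$ we obtain a twisted curve with coarse space $U$ and a representable map to $Y$. Gluing this curve to $\Sigma^\circ$ gives $\Sigma^\tw$.

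The bundle $P$ is now defined over $U\cup\Sigma_K$. The complement is a finite set of points of the regular surface $\Sigma^\circ$, so $P$ extends by (H). Apply (AV) again, to the stable map $\hat\Sigma_K\to P(X)$, and let $\hat\Sigma$ be the limit. Over $U$ it maps into the section already constructed. By \eqref{tree} again, $\hat\Sigma\to\Sigma^\tw$ is finite over $U$, and by (N) it is an isomorphism there. By representability, $\hat\Sigma$ has no stacky points over $\Sigma^\circ$. We obtain an extension satisfying (S1) whose exceptional set lies in $B(\Sigma)$, hence equals it.

For uniqueness, take two extensions with the same model, and let $U$ be the complement of their exceptional sets. Over $U$ both curves are finite over $U\times Y$. By (N), both are the normalization of $U\times Y$ in their common generic fiber. This identifies the curves $\Sigma^\tw$, and it identifies the bundles over $U\cup\Sigma_K$. By (H) the bundles are identified everywhere. By (AV) the two stable maps to $P(X)$ agree.
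\end{proof}

\begin{lemma}\label{model} {\rm (Stable reduction)}
After a finite extension there is a unique stable model.
\end{lemma}

\begin{proof}
\emph{Existence.} The components of $\Sigma_K$ with $v=0$, marked by $z_0$ and by the points where the other components are attached, form a stable map to $\ovl Y$ or to $C\times\ovl Y$. Take its stable limit, with $v=0$. Each other component is all of $\Sigma_K$ or is a leaf of type ($\bA$), where we trivialize the line in \eqref{twist} over $R$ if necessary. Stable models of these pieces glue to a stable model. So we may assume that $\Sigma_K$ is irreducible and $v\ne0$.

We begin with a smooth model $S$ on which $v$ vanishes to some order $k\ge0$ along the special fiber. In type ($C$) take $S=C\times\Spec R$. In type ($\bA$) write $v=\partial_x$, and take $S=\bP^1_R$ with coordinate $\varpi^kx$. For large $k$ the set $B(S)$ misses $z_0$. Indeed, the points of $B_K$ then have integral coordinates, and the top coefficients of the polynomials defining $\bar u$ dominate the others.

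Take the stable limit of the graph of $\bar u$ in $S\times\ovl Y$, and resolve its singularities $xy=\varpi^j$. This gives a regular surface $S'\to S$ with reduced nodal special fiber, on which $\bar u$ is a morphism. By \eqref{tree}, $S'\to S$ is an isomorphism near $z_0$. Blow up the specializations of the points of $B_K$ until they lie on components at distance at least $k$ from the root in the dual tree.

The birational morphism $S'\to S$ is a sequence of blow-ups of points. Their centers are smooth points of the special fibers, since blowing up a node would create a multiple component. A blow-up with exceptional curve $Z$ replaces $N$ by $N(-Z)$. Hence $v$ has order $k-j$ along each component at distance $j$ from the root.

Let $\Sigma$ be obtained from $S$ by performing only those blow-ups that create components at distance at most $k$. Then $v$ is regular on $\Sigma$, and it is non-zero at the non-special points of the components at distance $k$. The omitted blow-ups and the specializations of $B_K$ all lie over such points. So $\Sigma$ is admissible.

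Now choose an admissible model whose special fiber has the fewest components, and suppose that a component $Z$ violates (S2). It is not the whole special fiber, since $u_K$ is stable. So it can be contracted, giving a nodal model. The map $\bar u$ descends, and $v$ extends across the image of $Z$ by normality. The new model is admissible, which is a contradiction.

\emph{Uniqueness.} Let $\Sigma_1,\Sigma_2$ be stable models, with $\Sigma_K$ now arbitrary. Let $\Sigma'$ be the stable limit of the diagonal map $\Sigma_K\to\Sigma_1\times_R\Sigma_2$, marked by $z_0$. It has contractions $c_i:\Sigma'\to\Sigma_i$. Suppose that $c_1$ contracts a tree to a point $x$. By \eqref{tree} this tree has a component $Z$ with at most two special points. By stability of $\Sigma'$, the map $c_2$ does not contract $Z$.

If $x\in\Sigma_1^\circ$, then $1/v$ is a regular one-form near $x$, with values in $p^*TC$ in type ($C$). Its pull-back to $\Sigma'$ vanishes on $Z$. So $v$ has a pole along the component $c_2(Z)$ of $\Sigma_2$, which is impossible. Thus $c_1$ is an isomorphism over $\Sigma_1^\circ$. By symmetry, $c_2$ is an isomorphism over $\Sigma_2^\circ$.

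It follows that $x\notin B(\Sigma_1)$. So $Z$ misses the closure of $B_K$, and $\bar u$ is defined near $Z$ and constant on it. Since $c_2$ is an isomorphism near $B(\Sigma_2)\subset\Sigma_2^\circ$, the component $c_2(Z)$ misses $B(\Sigma_2)$. It has at most two special points, it is not $C$, and $\bar u$ is constant on it. This contradicts (S2). Hence $c_1$ is an isomorphism, and so is $c_2$.
\end{proof}

Lemmas \ref{lift} and \ref{model} complete the proof of Theorem \ref{proper}.

\section{Virtual classes and the main theorems}

In this section we pull the relations of Proposition \ref{divisors} back to the stacks of maps.

\subsection{Virtual classes and cutting nodes}

Let $\phi:\M\to\D$ be the forgetful map from either stack of stable scaled gauged maps, and let $\pi$ be the universal curve. Let $T=[\mathfrak g\to TX]$ be the tangent complex of $X/G$. Since $\M$ is open in a mapping stack, $(R\pi_*u^*T)^\vee$ is an obstruction theory for $\phi$ \cite{We}. The fiberwise cohomology of $R\pi_*u^*T$ lies in degrees $-1,0,1$. In degree $-1$ it consists of infinitesimal gauge transformations fixing $u$, so it vanishes. The obstruction theory is therefore perfect.

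It defines a virtual pull-back $\phi^!:A_*(\mathfrak Z)\to A_*(\M\times_\D\mathfrak Z)$ for $\mathfrak Z\to\D$. This commutes with projective push-forward, flat pull-back, Gysin maps and Chern classes \cite[Theorems 4.1 and 4.3]{Ma}. Here we use Kresch's Chow groups \cite{Kr} with rational coefficients, and for fixed $d$ we replace $\D$ by an open substack of finite type containing the image. As in \cite{BF,W2}, the virtual class is
\[
[\M]=\phi^![\D].
\]
The same construction over $t=1$ gives the virtual class of the stack \eqref{fiber}.

The group $\C^\times$ acts on $\M_n(\bA)$ by rescaling $v$. The quotient stack classifies the same objects with $v$ replaced by a linear map $\ell\to H^0(N)$ from a line $\ell$, and $\hbar=c_1(\ell)$. Write $\K_r$ for the graph space in type ($C$). In type ($\bA$), let it be the stack of genus zero twisted stable maps to $Y$ with markings $0,\dots,r$.

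\begin{lemma}\label{cut} {\rm (Cutting nodes)}
\begin{enumerate}
\item Let $a_j$ be cohomology classes on $\M_{|I_j|}(\bA)$. The push-forward to $\K_r$ of $m_1\cdots m_r\prod_ja_j\cap\phi^![\D_\bI]$ is
\[\textstyle\prod_j\ev_j^*(\ev_{0!}a_j)\cap[\K_r].\]
In type $(C)$ the $a_j$ are $\C^\times$-equivariant, and $\hbar=c_1(T_{p_j}C)$ in the $j$-th factor.
\item Let $a$ be a $G$-equivariant class on $\ovl\M_{0,|I|+1}(X)$. The push-forward to $\M_{n-|I|+1}$ of $a\cap\phi^![\D^I]$ is $\ev^*(\ev_{0*}a)\cap[\M_{n-|I|+1}]$, where $\ev$ is evaluation at the attaching point.
\end{enumerate}
These formulas hold for each distribution of the class $d$ among the pieces.
\end{lemma}

\begin{proof}
This is the usual argument for cutting edges \cite{Be}, \cite[\S\S5.2--5.3]{AGV}. A map from a glued curve is a collection of maps from the pieces, identified at the nodes. The conditions of Definition \ref{sgm} hold for the glued map exactly when they hold on the pieces.

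In (a) the piece $\Sigma_0$ has $v=0$, so it is a twisted stable map to $Y$. In type ($\bA$), the stack $\M\times_\D\D_\bI$ is therefore the fiber product of $\K_r$ and $\prod_j\M_{|I_j|}(\bA)$ over $\ovl I_Y^{\,r}$, formed with $\ev_j$ and $\mathrm{inv}\circ\ev_0$. In type ($C$), by \eqref{twist}, the $j$-th factor is replaced by the bundle over $\K_r$ with fiber $\M_{|I_j|}(\bA)$ associated to $T_{p_j}C$. In (b), take the bundle over $\M_{n-|I|+1}$ with fiber $\ovl\M_{0,|I|+1}(X)$ associated to the restriction of $P$ to the attaching point. Then $\M\times_\D\D^I$ is the locus in this bundle where the two evaluations agree.

Normalizing the chosen nodes $w$ gives an exact triangle
\[
R\pi_*u^*T\longrightarrow\bigoplus_{\text{pieces}}R\pi_*u^*T\longrightarrow\bigoplus_w(u^*T|_w)^{\operatorname{Aut}(w)}\longrightarrow .
\]
In (a) the last term is the pull-back of the tangent bundle of $\ovl I_Y^{\,r}$. In (b) the copy of $\mathfrak g$ coming from the tree cancels the one coming from the node, and the last term becomes the pull-back of $TX$. In each case this is the normal bundle of the diagonal $\Delta$, and the triangle is the compatibility of obstruction theories in \cite[Proposition 7.5]{BF} and \cite[Theorem 4.8]{Ma}. The identifications of gerbes form an \'etale stack over the stack of unglued curves, so they do not affect the obstruction theories. Hence $\phi^![\D_\bI]$ and $\phi^![\D^I]$ are obtained by applying $\Delta^!$ to the product of the virtual classes of the pieces, taken fiberwise for the associated bundles.

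Finally, $\Delta^!$ commutes with proper push-forward. Push-forward along an associated bundle is the pull-back of equivariant push-forward by the classifying map. This gives both formulas, with the factors $m_j$ absorbed in $\ev_{0!}$.
\end{proof}

\subsection{The quantum Kirwan morphism}

\begin{proof}[Proof of Theorem \ref{kirwan}]
By Theorem \ref{proper} the maps $\kappa^n$ are defined, and they are symmetric by construction. It remains to prove \eqref{split}. Let $\theta$ satisfy \eqref{dual}, and let $D$ be the divisor on the right of that equation. We claim that
\begin{equation}\label{relation}
f^*\theta\cap[\M_n(\bA,d)]=\phi^!\Big(\sum_In_IW^I+\sum_\cP n_\cP\sum_{\bI\mapsto\cP}W_\bI\Big).
\end{equation}

Choose a projective resolution $\tilde M\to\ovl M_{n,1}(\bA)$ that is an isomorphism over $M'$. The Poincar\'e dual of the pull-back of $\theta$ agrees with $D$ in the Borel--Moore homology of $M'$. So it differs from the proper transform of $D$ by a combination of divisors in $\tilde M-M'$. Thus $\theta$ pulls back to the Chern class of a $\Q$-divisor $\tilde D$ that equals $D$ over $M'$.

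Let $\tilde\D$ be the closure of $f^{-1}(M')$ in the fiber product of $\D$ and $\tilde M$. It is projective and birational over $\D$. Pull $\tilde D$ back to $\tilde\D$, and push the resulting cycle forward to $\D$. A cycle of codimension one on $\D$ is determined by its restriction to $f^{-1}(M')$. So by Proposition \ref{divisors}(b) we obtain the cycle in parentheses in \eqref{relation}. Since $\phi^!$ commutes with Chern classes and projective push-forward, the claim follows.

Cap \eqref{relation} with $\prod_i\ev_i^*\alpha_i\cup f^*\beta$ and push forward at $z_0$. By Proposition \ref{divisors}(b), the class $f^*\beta$ restricts to the pieces as the K\"unneth components of $\beta|_{D_I}$ or $\beta|_{D_\cP}$. Lemma \ref{cut}(b) gives the first sum in \eqref{split}. There are $(s+k)!/k!$ decompositions $\bI\mapsto\cP$ with $k$ empty members, and each has weight $1/(s+k)!$. So Lemma \ref{cut}(a) gives the second sum.
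\end{proof}

\subsection{The adiabatic limit}

\begin{proof}[Proof of Theorem \ref{adiabatic}]
Let $\rho>\epsilon^{-2}\deg d$. By Lemma \ref{large}, semistable gauged maps of class $d$ are stable. Since $t:\M_n(C,d)\to\bA^1$ is proper, the class $\prod_i\ev_i^*\alpha$ has the same virtual integral over the fibers $t=1$ and $t=0$. The first fiber is \eqref{fiber}. By Proposition \ref{divisors}(a), the second has virtual class $\sum_\bI\phi^!W_\bI$. By Lemma \ref{cut}(a), the integral over $\ovl\M^G_n(C,X,d)_\rho$ is therefore the coefficient of $q^d$ in
\[
\sum_{r,d_0}\frac{q^{d_0}}{r!}\sum_{(I_1,\dots,I_r)}\int_{[\K_r(C,d_0)]}\prod_{j=1}^r\ev_j^*\kappa_\hbar^{|I_j|}(\alpha,\dots,\alpha;1)\Big|_{\hbar=c_1(T_{p_j}C)}.
\]
There are $n!/(n_1!\cdots n_r!)$ decompositions with $|I_j|=n_j$. Dividing by $n!$ and summing over $n$ gives $\tau_Y(\kappa_\hbar(\alpha))$.
\end{proof}

\begin{remark}\label{tangent} (The tangent line at a marking)
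In \cite{W1} the parameter $\hbar$ is described as the Chern class of the tangent line at a marking, or as minus the $\psi$-class. By \eqref{twist} this line is $T_{p_j}C$. With the tangent line of the nodal domain in its place, the formula would be false.

To see this, let $\C^\times$ act on $\bP^1$ in the standard way, with semistable locus $\C^\times$, so that $Y$ is a point. Let $\xi$ be the equivariant class of $0\in\bP^1$, and let $q$ record the class of maps that meet $0$ once and avoid $\infty$. In this class $\M_0(\bA)$ is a point. The stack $\M_1(\bA)$ is a projective line, on which $\ev_1^*\xi$ is the class of a fixed point. Hence $q$ has coefficient $1$ in $\kappa_\hbar^0$ and $\hbar^2$ in $\kappa_\hbar^1(\xi^3)$.

Now consider the part of $\tau_Y\circ\kappa_\hbar$ that is linear in $\alpha=\xi^3$, and take the coefficient of $q^2$. The two readings agree on $\K_1=C$. On $\K_2=C\times C$ the reading above gives $c_1(T_{p_1}C)^2=0$. The other gives $\psi_1^2=(p_1^*K_C+\Delta)^2=2g-2$, where $g$ is the genus of $C$.
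\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{AV} D. Abramovich, A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem{Be} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem{BF} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem{BV} G. Bresciani, A. Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. 173 (2024).

\bibitem{CCK} D. Cheong, I. Ciocan-Fontanine, B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

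\bibitem{CKM} I. Ciocan-Fontanine, B. Kim, D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).

\bibitem{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979).

\bibitem{GS} A. R. Gaio, D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3 (2005).

\bibitem{Go} E. Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem{GSW} E. Gonz\'alez, P. Solis, C. Woodward, \emph{Properness for scaled gauged maps}, J. Algebra 490 (2017), arXiv:1606.01383.

\bibitem{GW} E. Gonz\'alez, C. Woodward, \emph{A wall-crossing formula for Gromov--Witten invariants under variation of git quotient}, arXiv:1208.1727.

\bibitem{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

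\bibitem{HF} D. Halpern-Leistner, A. Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem{KKO} B. Kim, A. Kresch, Y.-G. Oh, \emph{A compactification of the space of maps from curves}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem{MW} S. Ma'u, C. Woodward, \emph{Geometric realizations of the multiplihedron and its complexification}, arXiv:0802.2120; Compos. Math. 146 (2010).

\bibitem{Mu} I. Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. 528 (2000).

\bibitem{Ne} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).

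\bibitem{NWZ} K. Nguyen, C. Woodward, F. Ziltener, \emph{Morphisms of CohFT algebras and quantization of the Kirwan map}, arXiv:0903.4459.

\bibitem{Ol} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).

\bibitem{Ott} A. Ott, \emph{Removal of singularities and Gromov compactness for symplectic vortices}, J. Symplectic Geom. 12 (2014).

\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984).

\bibitem{Sch} S. Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015).

\bibitem{Sc} A. Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles over curves}, Transform. Groups 9 (2004).

\bibitem{VW} S. Venugopalan, C. Woodward, \emph{Classification of affine vortices}, Duke Math. J. 165 (2016).

\bibitem{We} R. Webb, \emph{The moduli of sections has a canonical obstruction theory}, Forum Math. Sigma 10 (2022).

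\bibitem{W1} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I}, Transform. Groups 20 (2015), arXiv:1204.1765.

\bibitem{W2} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients II}, Transform. Groups 20 (2015), arXiv:1408.5864.

\bibitem{W3} C. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients III}, Transform. Groups 20 (2015), arXiv:1408.5869.

\bibitem{Za1} A. Zahariuc, \emph{Configurations of points on a line up to scaling or translation}, arXiv:2102.11357.

\bibitem{Za2} A. Zahariuc, \emph{Marked nodal curves with vector fields}, arXiv:2111.13743.

\bibitem{Zh} Y. Zhou, \emph{Quasimap wall-crossing for GIT quotients}, arXiv:1911.02745.

\bibitem{Zi} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. 230 (2014).

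\end{thebibliography}

\end{document}
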